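\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\diag}{diag}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{Intermediate subgroups of isotropic simple groups over algebraic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout this paper $k$ is an infinite field. Consider an isotropic absolutely almost simple
algebraic group $G$ over $k$ and a commutative $k$-algebra $R$. The {\it elementary subgroup} $E(R)\le G(R)$
is generated by the $R$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups.
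All such pairs give the same subgroup, see~\cite[\S 6]{BT73} and~\cite{PS}. When $R$ is a field,
$E(R)$ is the group $G(R)^+$ of J.~Tits, and it is simple modulo its center~\cite{Tits}.

We study the subgroups lying between $E(k)$ and $G(R)$. For classical groups, the description of such
subgroups is a case of Yu.~Merzlyakov's Problem~7.40 in~\cite{Kour}. Ya.~Nuzhin~\cite{Nu83} proved in 1983
that for a Chevalley group and an algebraic field extension $R/k$ they correspond to the intermediate
fields, provided that $k$ is perfect in certain small characteristics. Imperfect fields and twisted Chevalley
groups are treated in~\cite{Nu13a,Nu13b,Nu21,NS}. A.~Stepanov~\cite{St12} allowed arbitrary extensions of rings
with $1/2$ for the split groups of types $B_n$, $C_n$, $F_4$; see also~\cite{BS}. All these results
concern split or quasi-split groups. Beyond that class we know only of results on particular classical
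groups, such as those of E.~Bashkirov on groups over quaternions~\cite{Ba01,Ba03,Ba06}.

Here we solve the problem for algebraic extensions with no restriction on the Tits index. In particular,
$G$ may be an exceptional group of relative rank one. The algebra $R$ may have nilpotents and infinite
dimension; we only require it to be {\it algebraic}, meaning that each of its elements is algebraic over $k$.
Call the characteristic {\it exceptional} for $G$ if it is $2$ and the absolute type of $G$ is
$A_1$, $B_n$, $C_n$ or $F_4$, or if it is $3$ and the type is $G_2$.

\begin{thm}\label{th:ring}
Let $G$ be an isotropic absolutely almost simple group over $k$, and suppose that $\chr k$ is not
exceptional for $G$. Let $R$ be a commutative algebraic $k$-algebra. For every subgroup $\Gamma$ with
$E(k)\le\Gamma\le G(R)$ there is a unique $k$-subalgebra $F\subseteq R$ such that
$$
E(F)\le\Gamma\le N_{G(R)}(E(F)).
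$$
The normalizer on the right is the preimage of $G^{\ad}(F)$ under $G(R)\to G^{\ad}(R)$.
\end{thm}

In fact, much less than $E(k)$ is needed. Write $t_{12}(c)$, $t_{21}(c)$ for the elementary transvections in
$\SL_2$. We call a homomorphism $\varphi$ from $\SL_2$ to a smooth affine group $H$ {\it short} if all weights
of the cocharacter $\lambda(s)=\varphi(\diag(s,s^{-1}))$ on $\Lie H$ lie in $\{0,\pm1,\pm2\}$.
In characteristic $0$ the groups $\varphi(t_{12}(k))$ with $\varphi$ short and $H$ semisimple are exactly
the groups $\exp(kX)$ with $(\ad X)^3=0$.

\begin{thm}\label{th:dense}
Let $K/k$ be an algebraic field extension, and let $G$ be an adjoint absolutely simple $K$-group for which
the characteristic is not exceptional. Suppose that a Zariski dense subgroup $\Gamma\le G(K)$ contains
$\varphi(t_{12}(k))$ for a non-trivial short $K$-homomorphism $\varphi\colon\SL_2\to G$. Then there are
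a field $k\subseteq F\subseteq K$ and an isotropic $F$-form $G_0$ of $G$, both independent of $\varphi$, such that
$$
\varphi(t_{12}(k))\le G_0(F)^+\le\Gamma\le G_0(F).
$$
\end{thm}

The next theorem applies to groups that need not be reductive. In it, $U^\pm$ are the unipotent subgroups
of $H$ attached to $\lambda^{\pm1}$ as in~\cite[\S 2.1]{CGP}.

\begin{thm}\label{th:general}
Suppose that $\chr k\neq2$ or that $k$ is perfect. Let $H$ be a smooth connected affine $k$-group with a short
$k$-homomorphism $\varphi\colon\SL_2\to H$. Every Zariski dense subgroup of $H(k)$ that contains
$\varphi(t_{12}(k))$ contains the normal subgroup $\langle U^+(k),U^-(k)\rangle$ of $H(k)$.
\end{thm}

We give two applications. The first concerns linear groups generated by quadratic one-parameter subgroups.
Groups containing such subgroups were studied case by case in~\cite{Ba96,Ba03,Ba06}. The statement also overlaps with
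F.~Timmesfeld's work on quadratic pairs~\cite{Tim}, which rests on his theory of abstract root subgroups.

\begin{cor}\label{cor:quad}
Let $\chr k\ne2,3$, and let $K/k$ be algebraic. Suppose that $\Gamma\le\GL_n(K)$ is generated by subgroups
of the form $1+kX$ with $X^2=0$, and has no non-trivial normal unipotent subgroups. Then $\Gamma$ is perfect,
and its quotient by the center is a finite direct product of groups $G_i(F_i)^+$, where $F_i/k$ is algebraic
and $G_i$ is an isotropic adjoint absolutely simple $F_i$-group.
\end{cor}

The condition on normal subgroups holds if $\Gamma$ is irreducible over $K$, or over a division algebra
of finite dimension over $K$. The second application says that adjoining a root of a single
unipotent element can make a thin group contain an arithmetic one.

\begin{cor}\label{cor:arith}
Let $G$ be an adjoint absolutely simple group over a number field $K$. Suppose that a Zariski dense subgroup
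$\Gamma\le G(K)$ contains $\exp X$, where $X\ne0$ and $(\ad X)^3=0$. Then there are a subfield $F\subseteq K$,
an $F$-form $G_0$ of $G$ and an integer $N\ge1$ such that $\langle\Gamma,\exp(X/N)\rangle$ lies in $G_0(F)$
and contains an arithmetic subgroup of $G_0(F)$.
\end{cor}

As in Nuzhin's papers, we begin with a Dickson type lemma on $\SL_2$. We carry it over to an arbitrary group by
means of O.~Loos's theory of Jordan pairs. It then implies that if an element of $\Gamma$ lies in the big cell, its
left unipotent factor belongs to $\Gamma$. This takes the place of computations with commutator formulas
and needs no information on the anisotropic kernel.

{\bf Remark.} Theorem~\ref{th:ring} is false for $R=k[t]$, already for split simply laced
groups~\cite{St10}. It also fails in exceptional characteristic, where groups of mixed type occur~\cite{Nu13a}.
An isotropic group of type $G_2$ is split, and so is covered by~\cite{Nu83,Nu13a}. Thus for algebraic extensions of infinite
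fields of characteristic $\ne2$ the description is now complete. We do not classify the intermediate subgroups
in the exceptional types in characteristic $2$, although Lemmas~\ref{lem:dickson}--\ref{lem:derivative}
below hold there as well.

\section{Preliminary lemmas}

Denote by $k_0$ the subring of $k$ generated by the squares. It equals $k$ if $\chr k\ne2$, and $k^2$
otherwise. In both cases $k_0$ is an infinite field and $k/k_0$ is algebraic.
Finite-dimensional $k$-spaces carry the Zariski topology.

For fields $B$, the following analogue of Dickson's lemma goes back to Bashkirov~\cite{Ba96}; see
also~\cite[\S 5]{NS}. We need it for algebras, and give a direct proof.

\begin{lem}\label{lem:dickson}
Let $B=k[\tau]$ be a finite-dimensional $k$-algebra generated by an invertible element $\tau$. Then
$t_{12}(k)$ and $t_{21}(k\tau)$ generate $\SL_2(B)$.
\end{lem}
\begin{proof}
Let $\Delta$ be the subgroup they generate, and let $\Sigma\subseteq B^2$ be the $\Delta$-orbit of the
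column $(1,0)$. We first use the Euclidean algorithm to show that $\Sigma$ contains a non-empty open subset of $B^2$.

Consider the pairs $(a,b)\in k[t]^2$ with $a(0)=1$ and $b(0)=0$. Those with $\deg a\le n$, $\deg b\le n$ form
an affine space $A_{2n}$, and those with $\deg a\le n$, $\deg b\le n+1$ form an affine space $A_{2n+1}$. The maps
$$
\begin{array}{ll}
A_{2n}\times\mathbb A^1\to A_{2n+1},& (a,b,c)\mapsto(a,\,b+cta),\\[2pt]
A_{2n+1}\times\mathbb A^1\to A_{2n+2},& (a,b,c)\mapsto(a+cb,\,b)
\end{array}
$$
are birational over $k$, since $c$ is the ratio of the two top coefficients of the image.
As $A_0=\{(1,0)\}$, all $k$-points of some non-empty open subset of $A_{2n}$ are obtained from $(1,0)$ by applying
matrices from $t_{12}(k)$ and $t_{21}(kt)$. For $n\ge\dim B$ the elements $\tau,\ldots,\tau^n$ span $B$, so the
substitution $t\mapsto\tau$ is a surjective affine-linear map $A_{2n}\to B^2$. This proves the claim.

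If $h\in\GL_2(B)$ normalizes $\Delta$, then $h\Sigma$ is also an orbit containing a non-empty open set, and
hence $h\Sigma=\Sigma$. This applies to scalar matrices, and to
$\left(\begin{smallmatrix}0&1\\ \tau&0\end{smallmatrix}\right)$, which interchanges the two generating subgroups.
Therefore $\Sigma$ contains $(0,1)$ and all $(u,0)$ with $u\in B^\times$.

Put $S=\{b\in B\mid t_{12}(b)\in\Delta\}$. A matrix in $\SL_2(B)$ with first column $(u,0)$ conjugates $t_{12}(b)$
to $t_{12}(u^2b)$, and one with first column $(0,1)$ conjugates it to $t_{21}(-b)$. So the additive group $S$
is stable under multiplication by squares of units, and $S=\{b\mid t_{21}(b)\in\Delta\}$. In particular, $S$
contains the $k$-span of all $u^2$ and $u^2\tau$. Since $B^\times$ is dense in $B$, the span of the squares of units
contains every square, and hence every $\tau^{2j}$. Thus $S=B$. The ring $B$ is semilocal, so
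$\SL_2(B)$ is generated by elementary transvections.
\end{proof}

Until the end of Lemma~\ref{lem:derivative} we fix an algebraic field extension $K/k$, a commutative algebraic
$K$-algebra $R$, a smooth connected affine $K$-group $H$, and a short homomorphism $\varphi\colon\SL_2\to H$.
Let $\Lie H=\bigoplus_{|i|\le2}\h_i$ be the weight decomposition for $\lambda$, and let $L$ be the centralizer
of $\lambda$. By~\cite[\S 2.1]{CGP}, the groups $L$ and $U^\pm$ are smooth and connected,
$\Lie U^\pm=\h_{\pm1}\oplus\h_{\pm2}$, and multiplication identifies $U^+\times L\times U^-$ with an open
subscheme $\Omega\subseteq H$. The closed subgroups $P^\pm=LU^\pm$ satisfy $P^+\cap P^-=L$ and
$U^\pm\cap P^\mp=1$. The element $w=\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
interchanges $U^+$ and $U^-$. We put $E(R)=\langle U^+(R),U^-(R)\rangle$.

The action $s\cdot u=\lambda(s)u\lambda(s)^{-1}$ on $U^+$ extends to $s=0$, with $0\cdot u=1$. It makes $K[U^+]$
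a graded algebra with $K$ in degree $0$. By smoothness, this is a polynomial algebra on generators of
degrees $1$ and $2$. We may therefore identify the scheme $U^+$ with $\h_1\times\h_2$, by a map
with identity differential, so that
$$
s\cdot(v,a)=(sv,s^2a),\qquad (v,a)(v',a')=(v+v',\,a+a'+\omega(v,v')).
$$
Here $\omega$ is bilinear; the shape of the product is forced by homogeneity. The elements $x(a)=(0,a)$ form a
central subgroup $U_2$ of $U^+$. In the same way we get a central subgroup $U_{-2}$ of $U^-$ with elements $y(b)$,
$b\in\h_{-2}$. Homogeneity also shows that $x$ and $y$ are $L$-equivariant, and that
$$
\varphi(t_{12}(c))=x(ce),\qquad\varphi(t_{21}(-c))=y(cf)
$$
for some $e\in\h_2$, $f\in\h_{-2}$. If $\varphi$ is non-trivial, then $e\neq0$.

The next lemma is standard.

\begin{lem}\label{lem:normal}
One has $H(R)=E(R)L(R)$. In particular, $E(R)$ is normal in $H(R)$.
\end{lem}
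\begin{proof}
The connected subgroup $H_1$ generated by $U^\pm$ is normalized by $L$. Since $H_1L\supseteq\Omega$, we have
$H=H_1L$ over an algebraic closure of $K$. An element $h\in H(R)$ lies in $H(R')$ for a finite-dimensional
subalgebra $R'$. For each of the finitely many residue fields of $R'$, the condition $\gamma h\in\Omega$
defines a non-empty open set of geometric points $\gamma$ of $H_1$. As $E(K)$ is dense in $H_1$, some
$\gamma\in E(K)$ satisfies all these conditions. Then $\gamma h\in U^+(R)L(R)U^-(R)\subseteq E(R)L(R)$.
\end{proof}

We use three known facts on quadratic Jordan structures, all valid in every characteristic. In a Jordan pair,
$Q_a$ denotes the quadratic operator and $\mathcal B(a,b)=1-D(a,b)+Q_aQ_b$ the Bergman operator.
The quasi-inverse is $a^b=\mathcal B(a,b)^{-1}(a-Q_ab)$.

\begin{itemize}
\item[(J1)] The pair $(\h_2,\h_{-2})$ has a structure of a Jordan pair on which $L$ acts by automorphisms,
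with the following property. Elements $a\in\h_2\otimes R$, $b\in\h_{-2}\otimes R$ form a quasi-invertible pair
if and only if $x(a)y(b)\in U_{-2}(R)L(R)U_2(R)$. In that case
$$
x(a)y(b)=y(b^a)\,l\,x(a^b),
$$
where $l\in L(R)$ acts on $\h_2\otimes R$ as $\mathcal B(a,b)$.

This is~\cite[\S 4]{Lo79}, applied to the identity component of the centralizer of $\lambda(\mu_2)$ in $H$.
That group is smooth~\cite[A.8.10]{CGP} and has the open cell $U_{-2}LU_2$. The torus $\mathbb G_m/\mu_2$
fixes $L$ and acts on the vector groups $U_{\pm2}$ with weights $\pm1$, so its action is elementary in the sense
of~\cite{Lo79}.

\item[(J2)] Homomorphisms of Jordan pairs preserve quasi-invertibility and quasi-inverses.
If $(V^+,V^-)$ is a Jordan pair, $Q_e\colon V^-\to V^+$ is bijective and $Q_ef=e$, then $J=V^-$ is a Jordan
algebra with unit $f$ and quadratic operators $\mathsf U_b=Q_bQ_e$. Moreover, $(Q_e,\mathrm{id})$ is an isomorphism
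$(J,J)\to(V^+,V^-)$. See~\cite[\S\S 1, 3]{Lo75}.

\item[(J3)] If $b$ is an element of a unital quadratic Jordan algebra over $k$, then
$\mathsf U_{p(b)}\,q(b)=(p^2q)(b)$ for all $p,q\in k[t]$. See~\cite[Ch.~I]{Jac}.
\end{itemize}

\begin{lem}\label{lem:opposite}
Let $l\in L(R)$ and $f'=\Ad(l)f$. Then the subgroup generated by $x(ke)$ and $y(kf')$ contains
$\varphi(\SL_2(k))$.
\end{lem}
\begin{proof}
{\bf Step 1: a commutative algebra of parameters.}
For $s\in k$, $s\ne1$, a computation in $\SL_2$ gives
$$
x(e)\,y(sf)=y\bigl(sf/(1-s)\bigr)\,\lambda(1-s)\,x\bigl(e/(1-s)\bigr).
$$
By (J1), $\mathcal B(e,sf)=(1-s)^2$ and $e^{sf}=e/(1-s)$. Hence $Q_eQ_f=1$ and $Q_ef=e$.
As $w$ interchanges $\h_2$ and $\h_{-2}$, these spaces have the same dimension, so $Q_e$ and $Q_f$ are bijective.
By (J2), $J=\h_{-2}\otimes R$ is a Jordan algebra with unit $f$. The operator $\mathsf U_{f'}$ is
bijective, because $l$ acts as an automorphism of the pair.

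Define a $k$-linear map $\theta\colon k[t]\to J$ by $\theta(p)=p(f')$. The structure constants of the pair and the
coordinates of $e,f,f'$ generate a finite-dimensional $k$-subalgebra of $R$. So the image of $\theta$ has finite
dimension, and $\theta(t^mp_1)=0$ for some $m\geq0$ and some $p_1$ with $p_1(0)\ne0$. By (J3), for every $q\in k[t]$,
$$
\mathsf U_{f'}^m\,\theta(p_1^2q)=\theta(t^{2m}p_1^2q)=\mathsf U_{\theta(t^mp_1)}\,\theta(q)=0.
$$
Thus $\theta$ factors through $B=k[t]/(p_1^2)$, where the class $\tau$ of $t$ is invertible.

For $p\in B$ set $X(p)=x(Q_e\theta(p))$ and $Y(p)=y(\theta(p))$. For $c\in k$ we have
$$
X(c)=x(ce),\qquad Y(c)=y(cf),\qquad Y(c\tau)=y(cf').
$$
By (J2) and (J3), $(Q_e\theta,\theta)$ is a homomorphism from the Jordan pair $(B,B)$ with $Q_pq=p^2q$. In the
latter $p^q=p/(1-pq)$ whenever $1-pq\in B^\times$. For such $p,q$, (J1) yields
\begin{equation}\label{eq:mob}
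\begin{aligned}
P^-(R)\,X(p)Y(q)&=P^-(R)\,X\bigl(p/(1-pq)\bigr),\\
P^+(R)\,Y(q)X(p)&=P^+(R)\,Y\bigl(q/(1-pq)\bigr).
\end{aligned}
\end{equation}
The second line is obtained by inverting the decomposition of $X(-p)Y(-q)$.

{\bf Step 2: comparison with $\SL_2(B)$.}
Let $M=\langle X(B),Y(B)\rangle$, and let $\mathcal F$ be the free product of two copies of the additive group $B$.
Define $\alpha\colon\mathcal F\to\SL_2(B)$ by $p\mapsto t_{12}(p)$ on the first copy and $q\mapsto t_{21}(-q)$ on the
second. Define $\eta\colon\mathcal F\to M$ by $X$ and $Y$ respectively. We claim that $\eta(\ker\alpha)$ is central in $M$.

Take a word $z\in\ker\alpha$ and put $g=\eta(z)$. For an initial segment $z'$ of $z$, the first entry of the row
$(1,p)\alpha(z')$ is $a+pc$, where $(a,c)$ is a unimodular pair. This entry is a unit for all but finitely many
$p\in k$. So for $p$ in a non-empty open subset of $B$ it is a unit for all $z'$ simultaneously. For such $p$,
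write $(1,p)\alpha(z')$ as a unit multiple of $(1,p')$. We have
$$
(1,p')\,t_{12}(r)=(1,p'+r),\qquad (1,p')\,t_{21}(-q)=(1-p'q,\,p').
$$
So~\eqref{eq:mob} and induction on the length of $z'$ give $P^-(R)X(p)\eta(z')=P^-(R)X(p')$. For $z'=z$ this reads
$$
X(p)\,g\,X(p)^{-1}\in P^-(R).
$$
This condition is a system of polynomial equations in the $k$-coordinates of $p$, with coefficients in $R$.
It holds on a dense set, and hence for all $p\in B$. The same argument with the rows $(-q,1)$ and the second line
of~\eqref{eq:mob} shows that $Y(q)gY(q)^{-1}\in P^+(R)$ for all $q\in B$. Taking $p=q=0$, we get $g\in L(R)$.
Then $[X(p),g]\in U^+(R)\cap P^-(R)=1$, and likewise $[Y(q),g]=1$. The claim follows.

By Lemma~\ref{lem:dickson} and the claim, $M$ is the product of its center and the subgroup
$M_0=\langle X(k),Y(k\tau)\rangle$. Hence $[M,M]\le M_0$. On the other hand, $M$ contains $\varphi(\SL_2(k))$, and
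$$
[\lambda(s),X(p)]=X((s^2-1)p),\qquad[\lambda(s),Y(q)]=Y((s^{-2}-1)q)
$$
for $s\in k^\times$. So $M$ is perfect, and $M_0=M\ge\varphi(\SL_2(k))$.
\end{proof}

\begin{lem}\label{lem:complete}
A Zariski dense subgroup $\Gamma\le H(K)$ that contains $x(ke)$ also contains $u\varphi(\SL_2(k))u^{-1}$ for some
$u\in U^+(K)$.
\end{lem}
\begin{proof}
By density, $\Gamma$ contains an element $g=ulu_-w$ with $u\in U^+(K)$, $l\in L(K)$, $u_-\in U^-(K)$.
Since $U_{\pm2}$ is central in $U^\pm$, the group $u^{-1}\Gamma u$ contains both $x(ke)$ and
$$
u^{-1}g\,x(ke)\,g^{-1}u=l\,y(kf)\,l^{-1}=y(k\Ad(l)f).
$$
Now apply Lemma~\ref{lem:opposite}.
\end{proof}

Replacing $\varphi$ by its conjugate under $u\in U^+(K)$ does not change $x(ke)$, $U^+$ or $E(K)$.

In the next two lemmas $\Gamma$ is any subgroup of $H(R)$ containing $\varphi(\SL_2(k))$. Let
$W_1\subseteq\h_1\otimes R$ be the set of first coordinates of the elements of $\Gamma\cap U^+(R)$, and put
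$$
W_2=\{a\in\h_2\otimes R\mid x(a)\in\Gamma\}.
$$
Both are additive groups. Since $\lambda(k^\times)\le\Gamma$, the group $W_1$ is a $k$-subspace, and
$W_2$ is a $k_0$-subspace.

\begin{lem}\label{lem:gauss}
If $g=ulu_-\in\Gamma$, where $u\in U^+(R)$, $l\in L(R)$ and $u_-\in U^-(R)$, then $u\in\Gamma$.
\end{lem}
\begin{proof}
The group $u^{-1}\Gamma u$ contains $x(ke)$ and $u^{-1}g\,y(kf)\,g^{-1}u=y(k\Ad(l)f)$. By
Lemma~\ref{lem:opposite}, it contains $\lambda(k^\times)$. Fix $s\in k$, $s\ne0,\pm1$. Then
\begin{equation}\label{eq:comm}
u\,(s\cdot u)^{-1}=\bigl(u\lambda(s)u^{-1}\bigr)\lambda(s)^{-1}\in\Gamma.
\end{equation}
If $u$ has first coordinate $v$, this element has first coordinate $(1-s)v$. So $v\in W_1$, and $u=u'x(a)$ for some
$u'\in\Gamma\cap U^+(R)$ and $a\in\h_2\otimes R$. Applying~\eqref{eq:comm} to the element
$u'^{-1}g=x(a)lu_-$ of $\Gamma$, we obtain $(1-s^2)a\in W_2$. Since $1-s^2\in k_0^\times$, it follows that $a\in W_2$.
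\end{proof}

\begin{lem}\label{lem:derivative}
Let $z$ be a $k_0$-linear combination of vectors $\Ad(g)e$ with $g\in\Gamma$, and let $z_i$ be its component
in $\h_i\otimes R$. Then $z_1\in W_1$ and $z_2\in W_2$.
\end{lem}
\begin{proof}
It suffices to treat $z=\Ad(g)e$. Let $\mathcal O$ be the localization of the polynomial ring $k_0[s]$ at $(s)$,
and put $\widetilde R=R\otimes_{k_0}\mathcal O$. We will use the following observation. Let $W\subseteq V$ be $k_0$-spaces
and $\xi\in V\otimes_{k_0}\mathcal O$. If $\xi(\sigma)\in W$ for almost all $\sigma\in k_0$, then
$\xi\in W\otimes_{k_0}\mathcal O$. Indeed, the coordinates of $\xi$ in a basis of $V/W$ are rational functions
with infinitely many zeros.

Consider $\gamma=g\,x(se)\,g^{-1}\in H(\widetilde R)$. The ring $\widetilde R$ is integral over $\mathcal O$, so
all its maximal ideals contain $s$. Since $\gamma\equiv1$ modulo $s$ and $\Omega$ is open, we have
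$\gamma\in\Omega(\widetilde R)$; compare~\cite[Lemma 4]{KS}. Write $\gamma=ulu_-$ and $u=(v,a)$. All three factors are
trivial modulo $s$. Comparing tangent vectors, we find
$$
v\equiv sz_1,\qquad a\equiv sz_2\pmod{s^2}.
$$
The decomposition of $\gamma$ can be specialized at almost every $\sigma\in k_0$, and $\gamma(\sigma)\in\Gamma$.
By Lemma~\ref{lem:gauss}, $u(\sigma)\in\Gamma$ for these $\sigma$. The observation shows that
$v=\sum_jc_jv_j$ with $v_j\in W_1$ and $c_j\in s\mathcal O$. In particular, $z_1\in W_1$.

Choose $u_j\in\Gamma\cap U^+(R)$ with first coordinates $v_j$, and put $u'=\prod_j(c_j\cdot u_j)$.
The formulas for the operations in $U^+$ give $u'=(v,a')$ with $a'\equiv0$ modulo $s^2$. Then
$u'^{-1}u=x(a-a')$, and almost all specializations of this element lie in $\Gamma$. Hence
$a-a'\in W_2\otimes_{k_0}\mathcal O$. Its coefficient at $s$ is $z_2$, so $z_2\in W_2$.
\end{proof}

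For an adjoint absolutely simple group $G$, let $\m\subseteq\Lie G$ be the image of the Lie algebra of the simply
connected cover, and let $\rho\colon G\to\GL(\m)$ be the adjoint action. Over an algebraic closure $\m$ contains all root spaces. So it
contains the spaces of non-zero weight of any cocharacter.

\begin{lem}\label{lem:adjoint}
If the characteristic is not exceptional for $G$, then $\rho$ is absolutely irreducible and is a closed immersion.
\end{lem}
\begin{proof}
Irreducibility is a result of Hiss and Hogeweij, see~\cite[Prop. 1.11]{Pink}. For the second assertion,
pass to an algebraic closure, choose a maximal torus $T$, and let $N$ be the scheme-theoretic kernel of $\rho$.
The roots are weights of $\m$ and generate the character group of $T$, so $N\cap T=1$.
Thus $\Lie N$ is a sum of root spaces. But every root vector $e_\beta$ acts non-trivially on $\m$. In
characteristic $\ne2$ we have $[e_\beta,e_{-\beta}]\ne0$. In characteristic $2$ the root system is simply laced
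of rank $\ge2$, and $[e_\beta,e_{\beta'}]\ne0$ for a root $\beta'$ such that $\beta+\beta'$ is a root.
Therefore $N$ is \'etale. Being normal, it is central, and hence trivial.
\end{proof}

The last lemma follows E.~Vinberg's method~\cite{Vin} for finding the field of definition of a dense subgroup;
see also~\cite{Pink}.

\begin{lem}\label{lem:span}
Let $K$, $G$, $\varphi$ be as in Theorem~\ref{th:dense}, and let $\Gamma\le G(K)$ be a Zariski dense subgroup
containing $\varphi(\SL_2(k))$. Let $A\subseteq\End_K(\m)$ be the $k_0$-span of $\rho(\Gamma)$, and $F=A\cap K$.
Then $F$ is a field containing $k$. There is an $F$-form $G_0$ of $G$, determined by $\Gamma$ and $k$, such that
$\Gamma\le G_0(F)$ and $\varphi$ is defined over $F$. Moreover, $A=\End_F(\m_0)$, where $\m_0\subseteq\Lie G_0$ is the
corresponding $F$-form of $\m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:adjoint} and Burnside's theorem, the $k_0$-algebra $A$ spans $\End_K(\m)$ over $K$. So $A$ is a directed
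union of finitely generated subalgebras $A'$ with the same property. Each $A'$ has finite dimension,
since $K/k_0$ is algebraic. The radical of $A'$ spans a nilpotent ideal of $\End_K(\m)$, and so is zero. The center
of $A'$ is the field $F'=A'\cap K$. Hence $A'$ is central simple over $F'$, and the surjection
$A'\otimes_{F'}K\to\End_K(\m)$ is bijective. Passing to the union, we see that $F$ is a field and
$A\otimes_FK=\End_K(\m)$.

Let $G_0$ be the Zariski closure of $\rho(\Gamma)$ in the $F$-group of units of $A$. The closure of a set of rational
points commutes with field extension, so $(G_0)_K=\rho(G)\cong G$. The map $\varphi$ sends the dense set
$\SL_2(k_0)$ of $F$-points into $G_0(F)$, and therefore is defined over $F$. Then $e$ is a non-zero vector of $\Lie G_0$.
For $c\in k$ the inclusion $x(ce)\in G_0(F)$ gives $ce\in\Lie G_0$, whence $c\in F$. Finally,
$A\subseteq\End_F(\m_0)$ because $\Gamma$ preserves $\m_0$, and these two algebras have the same dimension over $F$.
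\end{proof}

\section{The proofs}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Let $S$ be a maximal split torus of $G$, and let $\delta$ be the highest root of the relative root system.
By~\cite[Th. 7.2]{BT65}, $G$ has a split reductive $k$-subgroup with maximal torus $S$ whose roots are the
non-multipliable relative roots. As $\delta$ is one of them, there is a $k$-homomorphism
$\varphi\colon\SL_2\to G$ with $\lambda=\delta^\vee$. The root $\delta$ has maximal length, so
$|\langle\beta,\delta^\vee\rangle|\le2$ for all relative roots $\beta$, and $\varphi$ is short.
We use the notation of Section~2 with $H=G$ and $K=k$. The groups $P^\pm$ are opposite proper parabolic subgroups,
so the two meanings of $E(R)$ agree. Also, $\varphi(\SL_2(k))\le E(k)\le\Gamma$.

The isogeny $\pi\colon G\to G^{\ad}$ identifies $U^\pm$ and the spaces $\h_i$, $i\ne0$, with their counterparts
for $G^{\ad}$. For a $k$-subalgebra $F\subseteq R$, let $N(F)$ be the preimage of $G^{\ad}(F)$ in $G(R)$. Then
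\begin{equation}\label{eq:level}
N(F)\cap U^+(R)=U^+(F).
\end{equation}

Let $A$ be the $k_0$-span of $\rho\pi(\Gamma)$ in the matrix ring $\End_k(\m)\otimes R$.
Lemma~\ref{lem:span}, applied to the dense subgroup $\pi(E(k))$ of $G^{\ad}(k)$, shows that the subring $A$ contains
$\End_k(\m)$. In particular, $A$ contains all matrix units. Therefore $A=\End_k(\m)\otimes F$ for a $k$-subalgebra
$F\subseteq R$. Since $\rho$ is a closed immersion, $\Gamma\le N(F)$.

As $0\ne e\in\m$, we have $Ae=\m\otimes F$. By Lemma~\ref{lem:derivative}, $W_i\supseteq\h_i\otimes F$ for $i=1,2$.
By~\eqref{eq:level}, $\Gamma\cap U^+(R)$ is thus a subgroup of $U^+(F)$ which contains $U_2(F)$ and maps onto
$\h_1\otimes F$. So it equals $U^+(F)$. Conjugation by $w$ gives $U^-(F)\le\Gamma$, and we have proved that
\begin{equation}\label{eq:sandwich}
E(F)\le\Gamma\le N(F).
\end{equation}
By~\eqref{eq:level}, these inclusions force $F=\{r\in R\mid x(re)\in\Gamma\}$, so they hold for only one $F$.

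It remains to show that $N(F)$ is the normalizer of $E(F)$, for every subalgebra $F$. By Lemma~\ref{lem:normal},
$G^{\ad}(F)$ is generated by $\pi(E(F))$ and the $F$-points of the centralizer of $\pi\lambda$. In the conjugation
action of $G^{\ad}$ on $G$, these points preserve $U^\pm(F)$. Hence $N(F)$ normalizes $E(F)$. Conversely,
apply~\eqref{eq:sandwich} to the normalizer of $E(F)$, and let $F'$ be the resulting subalgebra.
For $r\in F'$ and $s\in k$, $s\ne0,\pm1$, we have
$$
x((s^2-1)re)=[\lambda(s),x(re)]\in E(F),
$$
and so $r\in F$. Thus the normalizer is contained in $N(F')\le N(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
By Lemma~\ref{lem:complete} we may conjugate $\varphi$, without changing $\varphi(t_{12}(k))$, so that
$\varphi(\SL_2(k))\le\Gamma$. Take $F$, $G_0$ and $A$ from Lemma~\ref{lem:span}; they do not depend on $\varphi$.
Since $\varphi$ is non-trivial and defined over $F$, the group $G_0$ is isotropic. We have $Ae=\m_0$.
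Lemma~\ref{lem:derivative}, applied to $H=G_0$ with both $K$ and $R$ replaced by $F$, shows that $W_1$ and $W_2$ are the
whole weight spaces of $\Lie G_0$. So $\Gamma$ contains $U^+(F)$ and its conjugate $U^-(F)$. These two groups
generate $G_0(F)^+$, and the first of them contains $\varphi(t_{12}(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Here $R=K=k=k_0$. Let $\Gamma$ be the dense subgroup. By Lemma~\ref{lem:complete} we may assume that it
contains $\varphi(\SL_2(k))$. The set $\Gamma\cap\Omega(k)$ is dense in $\Omega$, and by Lemma~\ref{lem:gauss}
its projection to $U^+$ lies in $\Gamma$. Hence $\Gamma\cap U^+(k)$ is dense in $U^+$. In particular, the subspace
$W_1$ equals $\h_1$.

Choose $u_1,\ldots,u_d\in\Gamma\cap U^+(k)$ whose first coordinates form a basis of $\h_1$. Every element of
$\Gamma\cap U^+(k)$ has the form
$$
(c_1\cdot u_1)\cdots(c_d\cdot u_d)\,x(a),\qquad c_j\in k,\quad a\in W_2.
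$$
This expression therefore defines a dominant morphism $\mathbb A^d\times W_2\to U^+$. Comparing dimensions, we get $W_2=\h_2$.
So $\Gamma$ contains $U^+(k)$, and also $U^-(k)=wU^+(k)w^{-1}$. Normality is Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
We may assume that $K$ is algebraically closed. Replace $K^n$ by the direct sum $V$ of its composition factors.
The action of $\Gamma$ remains faithful, since its kernel is a normal unipotent subgroup, and the generators keep their form.
The closure $G$ of $\Gamma$ in $\GL(V)$ is generated by connected unipotent groups and has a faithful completely
reducible module. So it is connected and semisimple.

Call $X\in\End(V)$ {\it admissible} if $X^2=0$ and $1+kX\subseteq\Gamma$; then $X\in\Lie G$. Call it {\it good} if
there is a homomorphism $\varphi\colon\SL_2\to G$ with weights in $\{0,\pm1\}$ on $V$ such that
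$\varphi(t_{12}(c))=1+cX$ and $\varphi(\SL_2(k))\le\Gamma$. Such a $\varphi$ is short. We will show that the groups $1+kX$
with $X$ good generate $\Gamma$.

Let $X\ne0$ be admissible. We claim that $XY$ is not nilpotent for some $\Gamma$-conjugate $Y$ of $X$.
Otherwise, by density, the line $KX$ belongs to the set of lines $KX'\subseteq\Lie G$ such that $X'^2=0$ and
$X'gX'g^{-1}$ is nilpotent for all $g\in G$. This set is closed and $G$-stable in the projective space, so it has a point $KX'$
fixed by a maximal torus $T$. Since $\Lie T$ consists of semisimple matrices, $X'$ is a root vector. Let $Y'$ be
a conjugate of $X'$ in the opposite root space. Then $[X',Y']$ is a non-zero element of $\Lie T$. But $X'^2=Y'^2=0$ and
$X'Y'$ is nilpotent, so $X'$ and $Y'$ generate a nilpotent associative algebra. This contradiction proves the claim.

The operator $\tau=XY+YX$ commutes with $X$ and $Y$. Write $V=V_0\oplus V_1$, where $\tau$ is nilpotent on $V_0$ and
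invertible on $V_1$. Since $(XY)^m=\tau^{m-1}XY$, we have $V_1\ne0$, and the group $\Delta=\langle1+kX,1+kY\rangle$
acts on $V_0$ as a nilpotent group. On $V_1$, the operators $X$ and $\tau^{-1}Y$ satisfy the relations of the matrix units
$e_{12}$ and $e_{21}$. So $V_1$ is a faithful module over the ring of $2\times2$ matrices over $B=k[\tau|_{V_1}]$.
By Lemma~\ref{lem:dickson}, $\Delta$ acts on $V_1$ as the perfect group $\SL_2(B)$. Hence some term of the derived series of
$\Delta$ equals $1\times\SL_2(B)$.

Let $X=X_0+X_1$ be the corresponding decomposition. Then $X_1$ is good and non-zero. As
$1+cX=(1+cX_0)(1+cX_1)$, the operator $X_0$ is admissible, and its rank is less than that of $X$.
By induction on the rank, $\Gamma$ is generated by the groups $1+kX$ with $X$ good. It is then generated by the
corresponding groups $\varphi(\SL_2(k))$, and so it is perfect.

Let $\Gamma_1,\ldots,\Gamma_r$ be the images of $\Gamma$ in the simple factors of $G^{\ad}$. The homomorphisms $\varphi$
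remain short after projection. By Theorem~\ref{th:dense}, $\Gamma_i$ has a subgroup $G_i(F_i)^+$ which contains the images of
all good one-parameter groups. Hence $\Gamma_i=G_i(F_i)^+$, and this group is simple by~\cite{Tits}.
The kernel of $\Gamma\to\prod\Gamma_i$ is the center of $\Gamma$. Finally, a subdirect product of finitely many
non-abelian simple groups is isomorphic to the direct product of some of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
By the Jacobson--Morozov theorem, there is a short $\varphi\colon\SL_2\to G$ with $\varphi(t_{12}(c))=\exp(cX)$.
Theorem~\ref{th:dense} with $k=\mathbb Q$ applies to the ascending union $\Gamma_\infty$ of the groups
$\langle\Gamma,\exp(X/n!)\rangle$, and gives $G_0(F)^+\le\Gamma_\infty\le G_0(F)$. The Kneser--Tits problem has
a positive solution over number fields~\cite[\S 8]{Gille}, so $G_0(F)^+$ is the image of the group of
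$F$-points of the simply connected cover. Hence it contains an arithmetic subgroup of $G_0(F)$.
This subgroup is finitely generated, and so lies in one member of the union.
\end{proof}

\end{document}
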